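# A short proof of the selfsimilar equivalence of porous medium and $p$-Laplacian flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sánchez and Vázquez showed that the radial selfsimilar solutions of the porous medium and $p$-Laplacian equations share one phase plane. We derive their theorem from a single factorized identity. The two equivalence maps are the two ways of pairing its factors.

## 1. Introduction

This note concerns the porous medium equation (PME) and the $p$-Laplacian equation (PLE),
$$u_t=\nabla\cdot(|u|^{m-1}\nabla u),\qquad u_t=\nabla\cdot(|\nabla u|^{p-2}\nabla u).$$
Their radial selfsimilar solutions of Types I, II and III have the forms
$$t^{-\alpha}f(|x|t^{-\beta}),\qquad (T-t)^{\alpha}f(|x|(T-t)^{\beta}),\qquad e^{-\alpha t}f(|x|e^{-\beta t}).$$
Put $\varepsilon=1,-1,0$ for the three types. The equations for $f(\eta)$ are then
$$\eta^{1-n}(\eta^{n-1}|f|^{m-1}f')'+\alpha f+\beta\eta f'=0,\qquad (m-1)\alpha+2\beta=\varepsilon,\tag{1}$$
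$$\eta^{1-n}(\eta^{n-1}|f'|^{p-2}f')'+\alpha f+\beta\eta f'=0,\qquad (p-2)\alpha+p\beta=\varepsilon.\tag{2}$$
The dimension $n$ is treated as a real parameter. As usual in phase plane analysis, a *profile* is a solution on an interval of $\eta>0$ where $f\neq0$ for (1), or $f'\ne0$ for (2). The equations are regular there, so profiles are smooth.

Sánchez and Vázquez [8] discovered that (1) and (2) lead to the same quadratic system. We state their theorem with all formulas and exceptional cases written out, using the following notation. The function $D$ is the diffusivity.

| | $m$ | $D$ | $A$ | $B$ |
|---|---|---|---|---|
| PME | $m$ | $\lvert f\rvert^{m-1}$ | $2$ | $n(m-1)+2$ |
| PLE | $p-1$ | $(p-1)\lvert f'\rvert^{p-2}$ | $p/(p-1)$ | $n(p-2)+p$ |

Let $b=AB/(m-1)$. Let $\sigma$ be either square root of $|b|$ if $b\ne0$, and any nonzero number if $b=0$.

**Theorem 1.1.** *Let $m\neq1$ for the PME and $p\ne1,2$ for the PLE.*

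*(i) For a profile of either equation, the variables*
$$\Psi=\frac{\eta^2}{\sigma^2D},\qquad \Phi=\frac1\sigma\Big(2-\frac{\eta D'}{D}\Big)$$
*are algebraic expressions in $\eta,f,f'$ (real powers being allowed). As functions of $\sigma\log\eta$ they solve*
$$\dot\Psi=\Psi\Phi,\qquad \dot\Phi=c_1\Phi^2-c_2\Psi\Phi-c_3\Phi+\varepsilon\Psi+\operatorname{sgn}b,\tag{3}$$
$$c_1=\frac m{m-1},\qquad c_2=\sigma\beta,\qquad c_3=\frac{mA+B}{(m-1)\sigma}.$$

*(ii) Mark the PLE quantities with bars, and let $p=m+1\neq0$. For each type, the two systems (3) coincide when $\bar\beta=k\beta$, $\bar\sigma=\sigma/k$, and*
$$k=\frac{2m}{p},\quad \bar n=\frac{n-2}{k},\qquad\text{or}\qquad k=\frac{B}{p},\quad \bar n=\frac{2-n}{k}.\tag{4}$$
*This gives two options in either direction. The second requires $B\ne0$ when starting from the PME, and $\bar B\neq0$ when starting from the PLE.*

*(iii) For $p>1$, profiles are translated in both options by*
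$$\bar f'(\eta^k)=\Big(\frac{k^2}{m}\,\eta^{2k-2}\Big)^{1/(m-1)}f(\eta).\tag{5}$$
*If $\bar\alpha\ne0$, this is a bijection between PME and PLE profiles. If $\bar\alpha=0$, it is a bijection between the PME profiles whose orbits lie on a certain straight line and the PLE profiles modulo additive constants.*

The proof in [8] treats the two equations separately and takes the PLE through three successive pairs of variables. It then equates the values of $c_3$, solves a quadratic equation for $\bar n$, determines $\bar\beta$, and checks the sign of $b$. Formula (5) is due to Iagar, Sánchez and Vázquez [6], who obtained it for general radial solutions. Verifying it by substitution gives another route to the theorem, but that calculation comes on top of the PME reduction and needs the exponents in advance.

Here we perform only the PME reduction, with some spare constants, and we leave its quadratic term in factored form. The spare constants make it cover the PLE, and (4) and (5) are read off from the result. The three types and the critical exponents are handled together.

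Several ingredients are known. The variables $X,Y$ below are the classical ones for the PME [9], and $W$ is the variable $\Phi$ of [8] before normalization. Differentiating the PLE is standard in one dimension. For the link between its radial derivative and weighted fast diffusion see [2], and for a second order equation for the selfsimilar flux see [1]. Power and logarithmic changes of variable for equations of porous medium type appear in [3, 4, 5, 7]. Our contribution is the common factorization and the proof it gives. No result from these works is assumed.

## 2. Phase plane analysis for the PME

Write $\partial=\eta\,d/d\eta$. Given constants $m\ne1$, $\kappa\ne0$, $\mu$, $\nu$, and $\gamma,\beta$ with $(m-1)\gamma+2\beta=\varepsilon$, consider
$$(\partial+\nu)\big[D\,(\partial g-\mu g)\big]+\eta^2(\gamma g+\beta\,\partial g)=0,\qquad D=\kappa|g|^{m-1}.\tag{6}$$

**Lemma 2.1.** *Put $A=2-(m-1)\mu$ and $B=2m+(m-1)\nu$. A smooth function $g$ without zeros solves (6) if and only if $Y=\eta^2/D$ and $W=2-\partial D/D$ solve*
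$$\partial Y=YW,\qquad \partial W=\frac{(W-A)(mW-B)}{m-1}+(\varepsilon-\beta W)Y.\tag{7}$$
*Every solution of (7) with $\kappa Y>0$ arises from such a $g$, unique up to sign.*

*Proof.* The first equation holds by definition. Let $X=\partial g/g$, so that $(m-1)X=2-W$. The bracket in (6) is $Dg\,(X-\mu)$, and $\partial(Dg)=mX\,Dg$. Dividing (6) by $Dg$ therefore gives
$$\partial X+(X-\mu)(mX+\nu)+(\gamma+\beta X)Y=0.$$
Multiplied by $m-1$, this is the second equation of (7), because $(m-1)\partial X=-\partial W$ and
$$(m-1)(X-\mu)=A-W,\quad (m-1)(mX+\nu)=B-mW,\quad (m-1)(\gamma+\beta X)=\varepsilon-\beta W.$$
Given a solution of (7) with $\kappa Y>0$, recover $\pm g$ from $\kappa|g|^{m-1}=\eta^2/Y$. The first equation then says that $W=2-\partial D/D$. ∎

**Scaling.** For $k\ne0$, replace $(\eta,Y,W)$ by $(\eta^k,Y/k^2,W/k)$. This replaces $\partial$ by $\partial/k$, so (7) keeps its form, with
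$$(A,B,\beta)\longmapsto(A/k,\;B/k,\;k\beta).\tag{8}$$
For $k=\sigma$ the new unknowns are $\Psi$ and $\Phi$. Expanding the product gives (3), whose constant term is $b/\sigma^2=\operatorname{sgn}b$.

Equation (1) multiplied by $\eta^2$ is (6) with
$$g=f,\qquad \kappa=1,\qquad \mu=0,\qquad \nu=n-2,\qquad \gamma=\alpha.$$
Thus $A=2$, $B=n(m-1)+2$ and $W=2-(m-1)\eta f'/f$. This proves (i) for the PME.

## 3. Phase plane analysis for the PLE

Let $m=p-1$, $g=f'$ and $v=|g|^{m-1}g$. Equation (2) reads
$$v'+(n-1)v/\eta+\alpha f+\beta\eta g=0.\tag{9}$$
Differentiate, multiply by $\eta^2$, and use $\eta^2v''=\partial(\partial-1)v$:
$$(\partial+n-1)(\partial v-v)+\eta^2\big((\alpha+\beta)g+\beta\,\partial g\big)=0.$$
Since $\partial v-v=D(\partial g-g/m)$ with $D=m|g|^{m-1}$, this is (6) with
$$\kappa=m,\qquad \mu=1/m,\qquad \nu=n-1,\qquad \gamma=\alpha+\beta.$$
Moreover $(m-1)\gamma+2\beta=(p-2)\alpha+p\beta=\varepsilon$. Lemma 2.1 gives (7), and hence (3), with $A=p/(p-1)$ and $B=n(p-2)+p$. Eliminating $f''$ from $W=2-(m-1)\eta f''/f'$ by means of (9), we get
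$$W=\frac Bm+(m-1)\Big(\beta+\frac{\alpha f}{\eta f'}\Big)Y.\tag{10}$$
This involves only $\eta,f,f'$, which completes the proof of (i).

**Recovering the profile.** Suppose that $g$ solves (6) with these constants. For any primitive $f$ of $g$, the left side of (9) has zero derivative, so it is a constant $C$.

If $\alpha\ne0$, exactly one primitive is a profile, namely $f-C/\alpha$. If $\alpha=0$, all primitives are profiles when $C=0$, and none is otherwise. Since (10) is a rearrangement of (9), the condition $C=0$ then says that the orbit lies on the line
$$W=B/m+(m-1)\beta Y.\tag{11}$$

## 4. Equivalence

Let $p=m+1$. Since $m\ne0$, we can write
$$(W-A)(mW-B)=\frac1m(mW-mA)(mW-B).$$
So (7) depends on $A$ and $B$ only through the *unordered* pair $\{mA,B\}$. By (8), scaling by $k$ turns the PME system into the PLE system as soon as $\bar\beta=k\beta$ and
$$\{\,2m,\;\;2m+(m-1)(n-2)\,\}=\{\,kp,\;\;kp+(m-1)k\bar n\,\}.\tag{12}$$
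There are two ways to match these pairs:
$$kp=2m,\quad k\bar n=n-2,\qquad\text{or}\qquad kp=B,\quad k\bar n=2-n.$$
These are the options (4). If the PLE data are given instead, the same two matchings read
$$k=2m/p,\quad n=2+k\bar n,\qquad\text{or}\qquad k=2m/\bar B,\quad n=2-k\bar n.$$
Taking the product of each pair in (12) gives $b=k^2\bar b$, so $\bar\sigma=\sigma/k$ is an admissible choice. Scaling by $k$ and then by $\bar\sigma$ is scaling by $\sigma$. Hence the two systems (3) coincide, and (ii) is proved.

If $p>1$, then $\kappa>0$ for both equations. By Lemma 2.1, the solutions of (6), up to sign, correspond in both cases to the solutions of (7) with $Y>0$. The scaling matches these by $\bar Y(\eta^k)=Y(\eta)/k^2$, that is,
$$\frac{\eta^{2k}}{m\,|\bar f'(\eta^k)|^{m-1}}=\frac{\eta^2}{k^2|f(\eta)|^{m-1}}.$$
Giving $\bar f'$ the sign of $f$, we obtain (5). The recovery of $\bar f$ from $\bar f'$ in Section 3 yields both statements of (iii). Theorem 1.1 is proved. ∎

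**Some consequences.**

(1) *There are no further options.* If the two systems (3) coincide, equality of $c_1$ forces $p=m+1$. Comparing the roots of $c_1\Phi^2-c_3\Phi+\operatorname{sgn}b$ then gives (12) with $k=\sigma/\bar\sigma$.

(2) *Critical exponents.* We have $B=0$ at $m_c=(n-2)/n$ for the PME and at $p_c=2n/(n+1)$ for the PLE. The normalization $c_3=-1$ of [8] is the choice $\sigma=mA/(1-m)$, which equals $n-2$ and $n$ respectively. The first option joins the two critical cases, with $\bar n=n-1$.

(3) *Dimensions and orientation.* Let $m,n>0$. The first option has $\bar n>0$ exactly when $n>2$, and the second exactly when $n<2$ or $m<m_c$. At $n=2$ they merge and $\bar n=0$. For $m<m_c$ the second option has $k<0$, so it exchanges the origin and infinity. If one insists on positive $\sigma$ and $\bar\sigma$, as in [8], the two planes then agree after changing the signs of $\Phi$ and of the independent variable.

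(4) *Self-maps.* Going out by one option and returning by the other maps each equation to itself in another dimension. The two dimensions satisfy
$$\frac1{\bar n_1}+\frac1{\bar n_2}=\frac{2m-B}{p(n-2)}=\frac{2-p}{p},\qquad \frac1{n_1-2}+\frac1{n_2-2}=\frac{p-\bar B}{2m\bar n}=\frac{1-m}{2m}.$$

(5) *The range $p<1$, $p\ne0$.* Parts (i) and (ii) include this range, where the radial PLE is backward parabolic and its profiles have $\bar Y<0$. System (7) is unchanged when $Y,\varepsilon,\beta$ all change sign. Hence (iii) remains true with $k^2/|m|$ in place of $k^2/m$, with $\bar\beta=-k\beta$, and with Types I and II exchanged.

## 5. Application. Straight-line orbits

The factorization also explains the linear orbits found in [8]. Take Type I with $m>0$ and $B\ne0$. If $\beta=1/(mA)$, system (7) gives
$$\partial L=\frac{m(W-A)}{m-1}\,L,\qquad L=W-\frac Bm-(m-1)\beta Y,$$
so the line (11) is invariant. For the PLE this is the case $\beta=1/p$, $\alpha=0$. For the PME it is the case $\beta=1/(2m)$, and integrating along the line gives the dipole profile
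$$f=\eta^{-(n-2)/m}\big(K-\eta^{B/m}/b\big)^{1/(m-1)}.$$

Exchanging $mA$ and $B$ shows that the line $W=A+(m-1)\beta Y$ is invariant when $\beta=1/B$. For $n>0$, this line reads $|f|^{m-1}f'+\beta\eta f=0$ for the PME and, by (10), $|f'|^{p-2}f'+\beta\eta f=0$ for the PLE. These are the equations of the Barenblatt profiles.

The first option preserves the order of the pair $(mA,B)$. It therefore sends Barenblatt profiles to Barenblatt profiles, and dipoles to the profiles with $\bar\alpha=0$. The second option reverses the order and exchanges these two targets.
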